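\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\hS}{\hat{S}}
\newcommand{\hN}{\hat{N}}
\newcommand{\psl}{\mathfrak{psl}_2}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[Super-modular categories of rank 4 and 6]{A short classification of
super-modular categories of rank 4 and 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bruillard, Galindo, Ng, Plavnik,
Rowell and Wang that the non-split super-modular categories of rank $4$ and
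$6$ are $PSU(2)_6$ and $PSU(2)_{10}$, up to the choice of a root of unity.
The fusion rules are read off from one row of the $S$-matrix, one inequality
and one associativity relation. No earlier classification result is used.
\end{abstract}
\maketitle

\section{Introduction}

In a topological phase of matter built from fermions, the constituent fermion
braids trivially with every anyon. The anyons therefore form a super-modular
category rather than a modular one \cite{16fold}. Bruillard, Galindo, Ng,
Plavnik, Rowell and Wang \cite[Theorem 3.1]{BGNPRW} showed that in ranks $4$
and $6$ such a category either splits off its fermion or comes from quantum
$\mathfrak{sl}_2$.

Their proof rests on four earlier classifications. Rank $4$ is taken from
\cite{Br}. In rank $6$ the fusion rules modulo the fermion are found by
repeating the analysis of rank $3$ modular categories in \cite{RSW}, which
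uses the theorem that the Galois group of the $S$-matrix is abelian. The four
surviving rules are lifted one at a time, in one case with the help of the
classification of rank $3$ premodular categories \cite{O}. Finally, the
categories are identified through the classification of braided trivalent
categories \cite{MPS}. Later work reaches higher rank by bounding the fusion
coefficients \cite{BPRZ}, or by computing with congruence representations
\cite{CKSY,Atlas}.

The proof given here needs none of these classifications. It has two
simplifying points. First, we never determine the Galois group or the
characteristic polynomials of the fusion matrices. If some dimension is
irrational, then a second row of the $S$-matrix is a signed permutation of
the row of dimensions. In rank $6$ orthogonality leaves two such rows, and
each gives \emph{linear} equations for the fusion coefficients. Second, we
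treat the fermion $f$ as a scalar, so that the fusion coefficients lie in
$\Z[f]$. All of the lifting is then done by one equation in $\Z[f]$.

Several ingredients are known, and we reprove the parts we need. Galois
symmetry is due to de Boer--Goeree and Coste--Gannon \cite{dBG,CG}; see
\cite{BPRZ} for the super-modular case. The divisibility argument for integer
dimensions is that of \cite{EG}. Our inequality comes from Bantay's formula
for the Frobenius--Schur indicator \cite{Ban,NS}. The extension of that
formula beyond the modular case, and its use to bound fusion coefficients,
are due to \cite{Br,BGNPRW}. The passage from fusion rules to categories is
the skein theory of \cite{FK,MPS}, which becomes brief once the twists are
known.

\section{Super-modular Categories and Their $S$-matrices}

Let $\B$ be a unitary premodular category with braiding $c$, dimensions
$d_X\geq 1$ and twists $\theta_X$, and put $S_{X,Y}=\tr(c_{Y,X}c_{X,Y})$. An
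object is \textbf{transparent} if its double braiding with every object is
trivial. We use the following standard facts, in which $X,Y,Z,W$ are simple.
\begin{enumerate}
\item[(F1)] We have $S_{X,Y}=S_{Y,X}=S_{X^*,Y^*}$, and
$\varphi_X(Y):=S_{X,Y}/d_X$ is a character of the Grothendieck ring $K_0(\B)$
(\cite[\S3.1]{BK}, \cite[Lemma 2.4]{M}).
\item[(F2)] The sum $\sum_Z d_ZS_{W,Z}$ equals $d_W\dim\B$ if $W$ is
transparent, and $0$ otherwise \cite[Lemma 2.13]{M}.
\item[(F3)] The twists $\theta_X=\theta_{X^*}$ are roots of unity, the
partial trace of $c_{X,X}$ is $\theta_X\id_X$, and $c_{Y,X}c_{X,Y}$ acts on a
summand $W$ of $X\ot Y$ by $\theta_W/(\theta_X\theta_Y)$
\cite[Chapters 2, 3]{BK}. In particular
\begin{equation}\label{balance}
\theta_X\theta_YS_{X,Y}=\sum_W N_{X,Y}^W\,\theta_Wd_W .
\end{equation}
\end{enumerate}

The category $\B$ is \textbf{super-modular} if its transparent objects form a
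copy of $\sVec$. The transparent simple objects are then $\one$ and a
\textbf{fermion} $f$, with $f\ot f\cong\one$ and $\theta_f=-1$. It is
\textbf{split} if $\B\cong\D\boxtimes\sVec$ with $\D$ modular. Categories
with isomorphic fusion rules are \textbf{Grothendieck equivalent}.

\subsection{The Fermionic Quotient}

Let $\B$ be super-modular and write $fX$ for $f\ot X$. Then
$S_{fX,Y}=S_{X,Y}$ and $\theta_{fX}=-\theta_X$, so $fX$ is neither $X$ nor
$X^*$. Hence we can choose a set $\Pi_0$ of representatives of the pairs
$\{X,fX\}$ that contains $\one$ and is closed under duality. Put
\[
\hS=(S_{X,Y})_{X,Y\in\Pi_0},\qquad
\hN_{X,Y}^W=N_{X,Y}^W+N_{X,Y}^{fW},\qquad
\Delta=\sum_{Z\in\Pi_0}d_Z^2=\tfrac12\dim\B .
\]
For $X,Y\in\Pi_0$, (F1) and (F2) give the orthogonality relation
\begin{equation}\label{orth}
\sum_{Z\in\Pi_0}S_{X,Z}S_{Y,Z}
=\sum_W N_{X,Y}^W\sum_{Z\in\Pi_0}d_ZS_{W,Z}=\Delta\,\delta_{X,Y^*}.
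\end{equation}
In particular $\hS$ is invertible.

The set $\Pi_0$ is a basis of $K_0(\B)$ over the subring $\Z[f]$. Each
structure constant has the form $m=a+bf$ with integers $a,b\geq0$, and we
write $\hat m=a+b$. Note that
\begin{equation}\label{split}
\text{if all structure constants lie in $\Z$, then $\B$ is split.}
\end{equation}
Indeed, $\Pi_0$ then spans a fusion subcategory $\D$, which is modular because
its $S$-matrix is $\hS$. The functor $\ot\colon\D\boxtimes\sVec\to\B$ is
braided because $f$ is transparent, and it is bijective on simple objects.

\subsection{Two Constraints}

\begin{lemma}\label{galois}
If all dimensions are rational, then they are integers whose squares divide
$\Delta$. Otherwise there is $Y\neq\one$ in $\Pi_0$ whose row in $\hS$ agrees
with $(d_Z)_{Z\in\Pi_0}$ up to order and signs.
\end{lemma}

\begin{proof}
Since $\hS$ is invertible, the $\varphi_Z$ with $Z\in\Pi_0$ are distinct and
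are all the characters of the ring $K_0(\B)/(f-1)$. Their values are
algebraic integers, and by \eqref{orth}
\[
\Delta/d_Z^2=\sum_{W\in\Pi_0}\varphi_Z(W)\varphi_Z(W^*).
\]
This gives the first claim. Now let $\tau$ be an automorphism of
$\overline{\mathbb{Q}}$ that moves some dimension. Then
$\tau\circ\varphi_Z=\varphi_{\pi(Z)}$ for a permutation $\pi$ of $\Pi_0$ with
$Y:=\pi(\one)\neq\one$, and the display shows that
$\tau(\Delta/d_Z^2)=\Delta/d_{\pi(Z)}^2$. In particular
$\tau(\Delta)=\Delta/d_Y^2$. Since also $\tau(d_Z)=S_{Y,Z}/d_Y$, we get
$S_{Y,Z}^2=d_{\pi(Z)}^2$.
\end{proof}

\begin{lemma}\label{bound}
If $X\in\Pi_0$ is self-dual then, with $Z,W$ running over $\Pi_0$,
\[
\sum_{Z}\hN_{X,Z}^Z\,d_Z^2-\sum_{Z\neq W}\hN_{X,Z}^W\,d_Zd_W\leq\Delta .
\]
\end{lemma}

\begin{proof}
For $U$ simple, let $r_U$ be the trace of the linear map induced by $c_{X,X}$
on $\Hom(U,X\ot X)$. Then $r_f=0$ since $fX\not\cong X$, and $|r_\one|=1$ by
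(F3).

Two uses of the braid relation give
$\sigma_1\cdot\sigma_2\sigma_1^2\sigma_2=\sigma_2^2\sigma_1\sigma_2^2$. Take
the trace of both sides on $X\ot X\ot Z$. On the left,
$\sigma_2\sigma_1^2\sigma_2$ is the double braiding of $X\ot X$ with $Z$. On
the right, closing the first strand leaves
$\theta_X(c_{Z,X}c_{X,Z})^2$. So by (F3)
\[
\sum_U r_US_{U,Z}
=\theta_X^{-1}\sum_{W\in\Pi_0}\hN_{X,Z}^W\,d_W(\theta_W/\theta_Z)^2 .
\]
Multiply by $\theta_Xd_Z$, sum over $Z\in\Pi_0$ and use (F2):
\[
\theta_Xr_\one\Delta
=\sum_{Z,W\in\Pi_0}\hN_{X,Z}^W\,d_Zd_W(\theta_W/\theta_Z)^2 .
\]
The triangle inequality finishes the proof.
\end{proof}

\section{Non-split Categories of Low Rank}

Let $h\in\{8,12\}$, $q=e^{\pi i/h}$ and $(t,h)=1$. The ribbon category
$\C(\mathfrak{sl}_2,q^t,h)$ attached to $U_{q^t}\mathfrak{sl}_2$ has simple
objects $V_0,\dots,V_{h-2}$. Morphisms between tensor powers of $V_1$ are
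spanned by Temperley--Lieb diagrams, with non-zero loop value $\delta$
\cite[Chapter XII]{T}. The objects $V_{2j}$ have twists $q^{2tj(j+1)}$ and
span the subcategory $\C(\psl,q^t,h)$. For $t=\pm1$ its dimensions are
positive, and for $t=1$ it is called $PSU(2)_{h-2}$. With $X=V_2$, $Y=V_4$
and $f=V_{h-2}$, its fusion rules are determined by $f^2=1$ and
\begin{align}
h=8:&\quad X^2=1+X+Y,\quad Y=fX;\label{rule8}\\
h=12:&\quad X^2=1+X+Y,\quad XY=X+(1+f)Y,\label{rule12}\\
&\quad Y^2=1+(1+f)(X+Y).\notag
\end{align}

\begin{theorem}[{\cite[Theorem 3.1]{BGNPRW}}]\label{main}
Let $\B$ be a non-split super-modular category of rank $4$ or $6$, and let
$h=8$ or $12$ respectively. Then $\B$ is Grothendieck equivalent to
$PSU(2)_{h-2}$. Moreover $\B\cong\C(\psl,q^t,h)$ as ribbon categories for
some $t$ coprime to $h$, and one may take $t=\pm1$.
\end{theorem}

\begin{proof}
Lemmas \ref{rank4} and \ref{rank6} below determine the fusion rules and
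twists of $\B$. Lemma \ref{recognize} shows that these determine $\B$.
\end{proof}

From now on we write $x=d_X$ and $y=d_Y$.

\subsection{Fusion Rules and Twists in Rank 4}

\begin{lemma}\label{rank4}
A non-split super-modular category of rank $4$ has the fusion rules
\eqref{rule8}, with $(\theta_X,\theta_Y)=(q^{4t},q^{12t})$ for $t=1$ or
$t=-1$.
\end{lemma}

\begin{proof}
Here $\Pi_0=\{\one,X\}$ with $X$ self-dual, so $X^2=1+mX$ with $m=a+bf$.
Replacing $X$ by $fX$ exchanges $a$ and $b$, so $a,b\geq1$ by \eqref{split}.
From $x^2=1+\hat mx$ we get $x>\hat m\geq2$. Lemma \ref{bound} reads
$\hat mx^2-2x\leq1+x^2$, so $\hat m\leq(1+1/x)^2<3$. Hence $m=1+f$.

By \eqref{orth}, $S_{X,X}=-1$. The summands $X$ and $Y=fX$ of $X\ot X$ cancel
in \eqref{balance}, which leaves $-\theta_X^2=1$. Thus
$\theta_X=-\theta_Y=\pm i$.
\end{proof}

\subsection{Fusion Rules and Twists in Rank 6}

\begin{lemma}\label{rank6}
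A non-split super-modular category of rank $6$ has the fusion rules
\eqref{rule12}, with $(\theta_X,\theta_Y)=(q^{4t},q^{12t})$ for $t=1$ or
$t=-1$.
\end{lemma}

\begin{proof}
Write $\Pi_0=\{\one,X,Y\}$. Suppose $x$ and $y$ are rational, say $x\leq y$.
By Lemma \ref{galois} they are integers and $y^2$ divides $1+x^2$, which
forces $x=y=1$. The simple objects then form a group of order $6$. Taking its
subgroup of order $3$ as $\Pi_0$, we see from \eqref{split} that $\B$ is
split.

So, by Lemma \ref{galois}, we may assume that $(S_{Y,X},S_{Y,Y})$ is
$(\pm1,\pm x)$ or $(\pm x,\pm1)$, with independent signs. By \eqref{orth},
$y+xS_{Y,X}+yS_{Y,Y}=0$. Since $x,y\geq1$, just two possibilities remain:
\begin{enumerate}
\item[(a)] $(S_{Y,X},S_{Y,Y})=(1,-x)$ and $xy=x+y$;
\item[(b)] $(S_{Y,X},S_{Y,Y})=(-x,1)$ and $x^2=2y$.
\end{enumerate}
In either case $x=y$ would give the rational dimensions $x=y=2$. So
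$x\neq y$, and $X$ and $Y$ are self-dual. The structure constants are then
symmetric in their three indices, so that
\[
X^2=1+mX+kY,\qquad XY=kX+lY,\qquad Y^2=1+lX+nY
\]
with $k,l,m,n\in\Z[f]$. Comparing the coefficients of $1$ in
$(XY)^2=X^2Y^2$ gives the usual rank $3$ relation (cf.\ \cite{O}), now over
$\Z[f]$:
\begin{equation}\label{assoc}
k^2+l^2=1+lm+kn .
\end{equation}
We are free to multiply $(l,m)$ by $f$, by replacing $X$ with $fX$, and to
multiply $(k,n)$ by $f$, by replacing $Y$ with $fY$. Neither change affects
$\hS$.

\emph{Case} (a). Apply $\varphi_\one$ and $\varphi_Y$ to the formula for
$XY$. Using $xy=x+y$, the results can be written as
\[
(\hat k-1)x+(\hat l-1)y=0,\qquad \hat k-1=(\hat l-1)x .
\]
Hence $\hat k=\hat l=1$, and we may assume $k=l=1$. Then \eqref{assoc} says
$m+n=1$, so $m,n\in\Z$ and $\B$ is split.

\emph{Case} (b). Apply $\varphi_\one$ and $\varphi_Y$ to the formula for
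$X^2$. Using $x^2=2y$, we get
\[
2y=1+\hat mx+\hat ky,\qquad 2=y-\hat mx+\hat k .
\]
Adding these gives $\hat k=1$, and so $y=1+\hat mx$. Taking dimensions in the
formula for $XY$ gives $\hat ly=x(y-1)=\hat mx^2$, so $\hat l=2\hat m$. Now
$\Delta=(1+y)^2$, and Lemma \ref{bound} reads
\[
2\hat my+2\hat my^2-2x-2xy\leq(1+y)^2 .
\]
Dividing by $1+y$ and rearranging, we find
$(2\hat m-1)(1+\hat mx)\leq1+2x$. Therefore $\hat m\leq1$.

We may thus assume $k=1$ and $m\in\{0,1\}$, and \eqref{assoc} becomes
$n=l^2-lm$. If $m=0$ then $l=n=0$ and $\B$ is split. So $m=1$ and $\hat l=2$,
and $(l,n)$ is one of
\[
(2,\,2),\qquad(2f,\,4-2f),\qquad(1+f,\,1+f).
\]
The first is split and the second has a negative multiplicity. The third is
\eqref{rule12}.

It remains to find the twists. We have $y=1+x$ and $S_{X,Y}=-x$, so
orthogonality of the rows $\one$ and $X$ gives $S_{X,X}=x$. Equation
\eqref{balance} for $X\ot Y$ is $-x\theta_X\theta_Y=x\theta_X$, so
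$\theta_Y=-1$. For $X\ot X$ it is then $x\theta_X^2=1+x\theta_X-y$, that is,
$\theta_X^2-\theta_X+1=0$. Thus $\theta_X=e^{\pm\pi i/3}$.
\end{proof}

\subsection{From Fusion Rules to Categories}

At this point \cite{BGNPRW} appeals to \cite[Corollary 8.8]{MPS}. Knowing the
twists, we can instead compare the two categories directly, without computing
the coefficients of any skein relation.

\begin{lemma}\label{recognize}
Let $\B$ be a unitary premodular category with the fusion rules \eqref{rule8}
or \eqref{rule12}, and with $(\theta_X,\theta_Y)=(q^{4t},q^{12t})$, where
$t=\pm1$. Then $\B$ is ribbon equivalent to $\C=\C(\psl,q^t,h)$.
\end{lemma}

\begin{proof}
The numbers $\theta:=\theta_X$ and $\theta_Y$ are the same in $\B$ and $\C$.
So are $x$ and $y$, being Frobenius--Perron dimensions. Steps 1--3 apply to
both categories.

\emph{Step 1: plane trivalent graphs define morphisms} (cf.\
\cite[\S\S2, 8]{MPS}). The space $\Hom(\one,X^{\ot3})$ is a line, spanned by
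$w$ say. Let $\nu=\pm1$ be the Frobenius--Schur indicator of $X$. Three
nested caps define a non-degenerate bilinear form of symmetry $\nu^3$ on this
line, so $\nu=1$. Hence strands labeled $X$ need no orientation, and
$c:=c_{X,X}$ acts on the summand $\one$ of $X\ot X$ by $\theta^{-1}$. Let
$\lambda$ and $\mu$ be its eigenvalues on the summands $X$ and $Y$. By (F3),
\[
\lambda^2=\theta^{-1},\qquad \mu^2=\theta_Y\theta^{-2},\qquad
\lambda x+\mu y=\theta x-\theta^{-1},
\]
where the last equation is $\tr c=\theta x$. The braid $\sigma_1$ acts on $w$
by $\lambda$, and by the braid relation so does $\sigma_2$. The rotation that
cyclically permutes the three legs is $\theta\sigma_2\sigma_1$, so it fixes
$w$. We may therefore evaluate plane trivalent graphs by placing $w$ at each
vertex.

Let $E\in\End(X\ot X)$ be the cup-cap, which is $x$ times the projection onto
$\one$. Let $I$ be the two-vertex graph $X\ot X\to X\to X\ot X$, and let $H$
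be its rotation by a quarter turn. Scale $w$ so that $I$ is the projection
onto $X$.

\emph{Step 2: a relation $H=\alpha\,\id+\beta E+\gamma I$ holds with the same
coefficients in $\B$ and $\C$.} The equations above determine both
$(\lambda x)^2-(\mu y)^2$ and $\lambda x+\mu y$, and the latter is non-zero
since $x>1$. Hence they determine $\lambda$ and $\mu$. So $c^{\pm1}$ have the
same coordinates in both categories with respect to the basis $\id,E,I$ of
$\End(X\ot X)$. Moreover $\lambda\neq\mu$ because $\theta_Y\neq\theta$, so we
can solve for $I$ in terms of $\id,E,c$. A quarter turn of this expression
gives $H$ in terms of $E,\id,c^{-1}$, and the claim follows.

\emph{Step 3: a closed graph has the same value in $\B$ and $\C$.} We use
induction on the number of vertices. Values multiply over components and a
circle has value $x$, so consider a connected graph with at least one vertex.
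If it has a bridge, its value is $0$ because $\Hom(\one,X)=0$. Otherwise
choose a bounded face; its boundary is a cycle of length at least $2$. Regard
one edge of the cycle as the crossbar of an $H$ and apply Step 2. The terms
$\id$ and $E$ have fewer vertices. The term $I$ is connected, has the same
number of vertices, and the chosen face has one edge fewer. Repeat with this
term until it has a bridge, which happens at the latest when the face has a
single edge.

\emph{Step 4: in $\C$, graphs span the morphisms between tensor powers of
$X$.} By duality it suffices to treat $\Hom(\one,X^{\ot s})$. The object $X$
is the image of the projection $p=\id-\delta^{-1}e$ of $V_1\ot V_1$, where
$e$ is the cup-cap. So this space is spanned by loopless Temperley--Lieb
diagrams on $s$ pairs of points, with $p$ attached to each pair. Shade the
regions of such a diagram alternately, so that the gap within each pair is
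shaded. A shaded region is a disc meeting $r\geq1$ pairs, and it defines an
element $w_r\in\Hom(\one,X^{\ot r})$. Here $w_1=0$, $w_2$ is a multiple of
the cup, and $w_3$ is a multiple of $w$. For $r\geq4$, narrow the disc to a
neck separating two adjacent pairs from the others, and insert
$\id=p+\delta^{-1}e$ on the two strands of the neck. The first term is $w_3$
joined to $w_{r-1}$ by an edge. The second is a multiple of $w_2$ next to
$w_{r-2}$. The claim follows by induction on $r$.

\emph{Step 5: the equivalence.} Let $g$ be a linear combination of graphs
with $a$ inputs and $b$ outputs, and let $g_\B$, $g_\C$ be its values. If
$g_\B=0$, then by Step 3 we have $\tr(g'_\C g_\C)=\tr(g'_\B g_\B)=0$ for
every graph $g'$ with $b$ inputs and $a$ outputs. The trace pairing of $\C$
is non-degenerate, so $g_\C=0$ by Step 4. Thus $g_\B\mapsto g_\C$ is a
well-defined linear map from a subspace of $\Hom_\B(X^{\ot a},X^{\ot b})$
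onto $\Hom_\C(X^{\ot a},X^{\ot b})$. These two Hom spaces have the same
dimension, because the fusion rules agree. Hence the map is defined
everywhere and is bijective.

These bijections respect composition and tensor product. They preserve $c$ by
Step 2, and they preserve $\theta_X$, so they preserve the braidings and
twists of all tensor powers of $X$. In both categories every simple object is
a summand of a tensor power of $X$. Passing to direct sums and summands
therefore gives a ribbon equivalence $\B\cong\C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor
categories and modular functors}, University Lecture Series 21, Amer. Math.
Soc., 2001.

\bibitem{Ban} P. Bantay, \emph{The Frobenius--Schur indicator in conformal
field theory}, Phys. Lett. B 394 (1997).

\bibitem{Atlas} J. Berean-Dutcher, C. C\'ordova, J. Parra-Martinez and
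R. Tuddenham, \emph{The Anyon Atlas}, arXiv:2610.25439.

\bibitem{Br} P. Bruillard, \emph{Rank 4 premodular categories},
arXiv:1204.4836.

\bibitem{16fold} P. Bruillard, C. Galindo, T. Hagge, S.-H. Ng, J. Y. Plavnik,
E. C. Rowell and Z. Wang, \emph{Fermionic modular categories and the 16-fold
way}, J. Math. Phys. 58 (2017).

\bibitem{BGNPRW} P. Bruillard, C. Galindo, S.-H. Ng, J. Y. Plavnik,
E. C. Rowell and Z. Wang, \emph{Classification of super-modular categories by
rank}, arXiv:1705.05293.

\bibitem{BPRZ} P. Bruillard, J. Y. Plavnik, E. C. Rowell and Q. Zhang,
\emph{Classification of super-modular categories}, arXiv:1909.09843.

\bibitem{CKSY} G. Y. Cho, H.-C. Kim, D. Seo and M. You, \emph{Classification
of fermionic topological orders from congruence representations},
arXiv:2210.03681.

\bibitem{CG} A. Coste and T. Gannon, \emph{Remarks on Galois symmetry in
rational conformal field theories}, Phys. Lett. B 323 (1994).

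\bibitem{dBG} J. de Boer and J. Goeree, \emph{Markov traces and II$_1$ factors
in conformal field theory}, Comm. Math. Phys. 139 (1991).

\bibitem{EG} P. Etingof and S. Gelaki, \emph{Some properties of
finite-dimensional semisimple Hopf algebras}, Math. Res. Lett. 5 (1998).

\bibitem{FK} P. Fendley and V. Krushkal, \emph{Link invariants, the chromatic
polynomial and the Potts model}, Adv. Theor. Math. Phys. 14 (2010).

\bibitem{MPS} K. Morrison, E. Peters and N. Snyder, \emph{Categories generated
by a trivalent vertex}, arXiv:1501.06869.

\bibitem{M} M. M\"uger, \emph{On the structure of modular categories}, Proc.
London Math. Soc. 87 (2003).

\bibitem{NS} S.-H. Ng and P. Schauenburg, \emph{Frobenius--Schur indicators
and exponents of spherical categories}, arXiv:math/0601012.

\bibitem{O} V. Ostrik, \emph{Pre-modular categories of rank 3},
arXiv:math/0503564.

\bibitem{RSW} E. Rowell, R. Stong and Z. Wang, \emph{On classification of
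modular tensor categories}, arXiv:0712.1377.

\bibitem{T} V. G. Turaev, \emph{Quantum invariants of knots and 3-manifolds},
de Gruyter Studies in Mathematics 18, 1994.

\end{thebibliography}

\end{document}
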